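\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\LA}{\mathcal L_A}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hL}{\widehat L}

\title[Streak artifacts from nonsmooth data boundaries]{Characterizing Streak Artifacts from Nonsmooth Boundaries of Incomplete X-ray CT Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filtered backprojection from incomplete X-ray CT data adds singularities on lines that belong to the boundary of the data set. Borg, Frikel, J{\o}rgensen and Quinto showed that a nonsmooth boundary point can produce a streak, and that a corner does so if the object is smooth normal to the line and the data do not vanish. We prove that every nonsmooth point produces a streak along the whole line, provided the boundary is a topological curve without infinitely thin parts and the data are positive. The object may be any $L^2$ function whose singularities do not cover an explicit subset of the line. For objects smooth normal to the line, the data may vanish to any finite order. Examples show that none of these hypotheses can be dropped. We also prove an all-or-nothing theorem for arbitrary data sets and objects, and we find the exact Sobolev strength of the streak caused by a Lipschitz boundary.
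\end{abstract}

\maketitle

\section{Introduction}

In many X-ray computed tomography (CT) experiments some lines cannot be measured, because the angular range is restricted, the detector is too narrow, or part of the apparatus blocks the beam. A common response is to set the missing values to zero and apply filtered backprojection (FBP). The image then contains singularities that the object does not have. The most conspicuous are streaks along lines. This article asks when the shape of the data set forces a streak to appear. We work with continuous data throughout.

\subsection{Related research}
Quinto \cite{Q} established the correspondence between the singularities of an object and those of its X-ray transform. Streaks in limited-angle tomography, where the data set has smooth boundary, were analyzed in \cite{Ka97,FQ,Ng}.

Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} treated a general data set $A$. They proved that artifacts are normal to lines in $\bd(A)$, that smooth parts of $\bd(A)$ generate artifact curves, and that a nonsmooth point \emph{can} generate a streak. They showed that it \emph{does} in one case \cite[Theorem 3.7\,C]{BFJQ}: the point is a corner between two transversal smooth arcs, the object has no singularity normal to the line, and the data are nonzero at the point. As far as we know, this is still the most general existence theorem for such streaks. Later work on beam hardening streaks \cite{PUW,WZ,Ka25} relies on singularities that are conormal to piecewise smooth curves. That structure is not available for a rough boundary or a rough object.

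Our results have relatives in other areas. In scattering theory, corners always scatter \cite{BPS}, and the absence of scattering forces regularity of the boundary \cite{CV,SS}; the latter is proved by elliptic free boundary theory. For analytic singularities, normals to the support belong to the wavefront set \cite[Theorem 8.5.6]{H}, and Kashiwara's watermelon theorem propagates regularity in the cotangent fiber over a point of a supporting hypersurface (see \cite{Sj}). Lemma \ref{lem:T} and Theorem \ref{thm:all} are $C^\infty$ statements in the spirit of these two facts. Theorem \ref{thm:smooth} uses a theorem of Joris \cite{Jo}. The example in Section \ref{ex:rough} uses the known principle that very rough functions can have smooth occupation densities \cite{GG,HP}.

\subsection{Basic setup and our results}
Let $L$ be the line given by a point $z\in\bd(A)$. Two subsets of $L$ govern the artifacts on it. The set $S$ consists of the points where the object is singular normal to $L$. The tangent set $T$ consists of the limits of intersections of nearby boundary lines; for a smooth boundary it is a single point $x_b$.

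Suppose the data are positive near $z$ and $\bd(A)$ is a curve without infinitely thin parts, for instance a H\"older graph. Our main result, Theorem \ref{thm:main}, says that the set of artifacts on $L$ is either all of $L\setminus S$, or $\{x_b\}$, or empty. If $\bd(A)$ is not smooth at $z$ and $T\not\subset S$, it is all of $L\setminus S$. So singularities of the object away from $T$ cannot cancel the streak, however weak the singularity of the boundary is.

For objects smooth normal to $L$ and data that are not flat at $z$, we obtain an equivalence: there is a streak if and only if $\bd(A)$ is not smooth at $z$. For every data set and every object, we show that either all points of $L\setminus(S\cup T)$ are artifacts or none is. Finally, the streak caused by a Lipschitz boundary has exactly the Sobolev regularity of the slope of the boundary.

\subsection{Organization of the article}
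Section \ref{sec:basis} fixes notation and Section \ref{sec:main} states the main results. Section \ref{sec:ex} shows by examples that their hypotheses are needed. Section \ref{sec:strength} treats the strength of the streaks, and Section \ref{sec:disc} discusses what remains open. The theorems are proved in the appendix.

\section{Mathematical basis}\label{sec:basis}

\subsection{Notation}
Let $D$ be the closed unit disk. Objects are real-valued functions $f\in L^2(D)$. For $(\theta,p)\in S^1\times\R$, let $Rf(\theta,p)$ be the integral of $f$ over $L(\theta,p)=\{x:x\cdot\theta=p\}$. Let $R^*g(x)=\int_{S^1}g(\theta,x\cdot\theta)\,d\theta$, and let $\Lambda=|D_p|$ be the FBP filter. Up to a constant, the reconstruction from data on $A\subset S^1\times\R$ is
\[
\LA f=R^*\Lambda(\one_A Rf).
\]
We write $\theta=(\cos\vp,\sin\vp)$ and $\theta^\perp=(-\sin\vp,\cos\vp)$, and use $(\vp,p)$ as local coordinates. The disk with center $z$ and radius $r$ is $B(z,r)$. A smooth function is \emph{flat} at a point if its Taylor series there is zero.

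\subsection{Wavefront sets}
We use the standard facts in \cite[Chapter 8]{H}. Fix $z=(\theta_0,p_0)$ and $L=L(z)$. We identify the unoriented cotangent directions at $z$ with $\hL=L\cup\{\infty\}$ by
\[
\pm(-\alpha\,d\vp+dp)\ \longleftrightarrow\ p_0\theta_0+\alpha\theta_0^\perp,\qquad \pm d\vp\ \longleftrightarrow\ \infty .
\]
For a real function $g$ defined near $z$, let $\Sigma(g)\subset\hL$ be the closed set of directions in $\WF(g)$ above $z$. The following correspondence is \cite[Theorem 3.1]{Q} together with \cite[Propositions A.3, A.6 and Remark A.5]{BFJQ}.

\begin{proposition}\label{prop:corr}
We have $\Sigma(Rf)=\{x\in L:(x,\theta_0)\in\WF(f)\}$. For $x\in L$, we have $(x,\theta_0)\in\WF(\LA f)$ if and only if $x\in\Sigma(\one_ARf)$. Moreover, $\LA f$ is in $H^s$ at $(x,\theta_0)$ if and only if $\one_ARf$ is in $H^{s+1/2}$ at $z$ in the direction $x$.
\end{proposition}

\section{Main results}\label{sec:main}

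We keep the hypothesis on the data set used in \cite{BFJQ}.

\begin{assumption}
The set $A$ is a nonempty proper subset of $S^1\times\R$, invariant under $(\theta,p)\mapsto(-\theta,-p)$, and equal to the closure of its interior. The point $z$ lies in $\bd(A)$.
\end{assumption}

\subsection{Artifacts and the geometry of the boundary}

\begin{definition}[Artifacts and gaps]
Put
\[
S=\Sigma(Rf)\subset L\cap D,\qquad \Art=\bigl(\Sigma(\one_ARf)\cap L\bigr)\setminus S .
\]
Thus $\Art$ is the set of $x\in L$ at which $\LA f$ is singular normal to $L$ and $f$ is not. There is a \emph{full streak} on $L$ if $\Art=L\setminus S$. A \emph{gap} is a point of $\hL$ outside $S\cup\Sigma(\one_ARf)$.
\end{definition}

The gaps form an open set, so there is a full streak exactly when there is no gap. A gap also lies outside $\Sigma(\one_{A^c}Rf)$.

\begin{definition}[Geometry of $\bd(A)$]\leavevmode
\begin{itemize}
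\item The boundary is \emph{smooth} (or \emph{Lipschitz}) near $z$ if, in suitable affine coordinates $(t,y)$, we have $A=\{y\ge h(t)\}$ near $z$ with $h\in C^\infty$ (or $h$ Lipschitz).
\item A point $z'\in\bd(A)$ is \emph{thin} if, for $A'=A$ or for $A'=A^c$, the area $|A'\cap B(z',r)|$ is $O(r^k)$ as $r\to0$ for every $k$.
\item The point $z$ is \emph{admissible} if it has a neighborhood in $\bd(A)$ that is homeomorphic to an open interval and contains no thin point.
\item The \emph{tangent set} $T\subset\hL$ is the set of limits of conormal directions of chords $[z_1,z_2]$, where $z_1\neq z_2$ are points of $\bd(A)$ tending to $z$.
\end{itemize}
\end{definition}

H\"older graphs, cusps of finite order and the von Koch curve consist of admissible points. If $\bd(A)$ is a smooth graph $p=p(\vp)$, then $T$ consists of the point $x_b=p_0\theta_0+p'(\vp_0)\theta_0^\perp$ on the artifact curve of \cite{BFJQ}. If it is smooth and vertical at $z$, then $T=\{\infty\}$, and we set $x_b=\infty$.

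\subsection{Existence of streaks}

\begin{theorem}[Classification of the artifacts on a line]\label{thm:main}
Let $f\in L^2(D)$, let $z$ be admissible, and assume $Rf\ge c_0>0$ almost everywhere near $z$. Then exactly one of the following holds.
\begin{enumerate}[label=\Alph*.]
\item There is a full streak on $L$.
\item The boundary is smooth near $z$, $x_b\notin S$, and $\Art=\{x_b\}\cap L$.
\item The boundary is Lipschitz near $z$, $T\subset S$, and $\Art=\emptyset$.
\end{enumerate}
In particular, if $\bd(A)$ is not smooth near $z$ and $T\not\subset S$, then there is a full streak.
\end{theorem}

The hypothesis on $Rf$ holds if $f\ge0$ and $f$ is bounded below by a positive constant on some open disk that meets $L$. The condition $T\not\subset S$ asks only that $f$ be smooth normal to $L$ at one point of $T$. It is automatic if $T\not\subset D$.

If $S=\emptyset$, then $Rf$ is smooth near $z$ and positivity can be relaxed.

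\begin{theorem}[Objects smooth normal to the line]\label{thm:smooth}
Let $z$ be admissible. Assume $S=\emptyset$ and that $Rf$ is not flat at $z$. If $\bd(A)$ is not smooth near $z$, then $\Art=L$. If it is smooth near $z$, then $\Art=\{x_b\}\cap L$.
\end{theorem}

This contains the corner case of \cite[Theorem 3.7\,C]{BFJQ}, as well as \cite[Theorem 3.5\,B(3)]{BFJQ}. The next theorem has no hypothesis on the boundary or on the data.

\begin{theorem}[All or nothing]\label{thm:all}
For every $A$ and every $f\in L^2(D)$, the set $L\setminus(S\cup T)$ is either contained in $\Art$ or disjoint from $\Art$.
\end{theorem}

At a corner, alternative C of Theorem \ref{thm:main} cannot occur, whatever the singularities of $f$.

\begin{proposition}[Corners]\label{prop:corner}
Let $f\in L^2(D)$ with $Rf\ge c_0>0$ almost everywhere near $z$. Suppose $z$ is not thin and that, near $z$, either $A$ or $A^c$ is contained in a sector with vertex $z$ and opening less than $\pi$. Then there is a full streak on $L$.
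\end{proposition}

\section{Examples showing that the hypotheses are needed}\label{sec:ex}

One might expect every nonsmooth boundary point to produce a streak. This is false in several ways. A set described near $z$ is understood to be completed symmetrically. In Sections \ref{ex:cross}--\ref{ex:any} the object is smooth and $Rf(z)\ne0$, so that $\Art=\Sigma(\one_A)\cap L$. We write $H$ for the Heaviside function.

\subsection{A boundary that is not a curve}\label{ex:cross}
Let $\ell_1,\ell_2,\ell_3$ be affine functions vanishing at $z$, with pairwise independent differentials and $\ell_1+\ell_2+\ell_3=0$. Almost everywhere, either one or two of them are positive. Hence $H(\ell_1)+H(\ell_2)+H(\ell_3)-1$ is the characteristic function of a set $A$, made of three alternating sectors. No point is thin, but $\Art$ has at most three points.

\subsection{A nowhere smooth boundary without artifacts}\label{ex:rough}
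Consider region-of-interest data with a rough edge:
\[
A=\{|p|\le h(\vp)\},\qquad h(\vp)=\frac12+\sum_{n\ge1}\frac{\cos(b_n\vp)}{10n^2},\qquad b_n=2^{n^2}.
\]
We claim that $\WF(\one_A)$ contains only the directions $\pm d\vp$. Since $\partial_p$ is elliptic in all other directions, it suffices to show, for $\psi\in C_c^\infty(\R)$ and any $M$, that $I=\int\psi\,e^{-i(\xi\vp+\eta h)}d\vp$ decays rapidly in the cone $|\xi|\le M|\eta|$.

Let $I_n$ be this integral with $h$ replaced by its $n$th partial sum. The function $e^{-ia\cos(b\vp)}-J_0(a)$, where $J_0$ is the Bessel function, has a primitive bounded by $4\pi/b$. One integration by parts gives, for $|\eta|\ge1$,
\[
\bigl|I_n-J_0(\eta/(10n^2))\,I_{n-1}\bigr|\le C|\eta|\,b_{n-1}/b_n=2C|\eta|4^{-n}.
\]
Put $n_0=\lceil|\eta|^{1/4}\rceil$. We always have $|J_0|\le1$, and for large $|\eta|$ the Bessel factor is at most $1/2$ in modulus when $n\le2n_0$. Iterating from $n_0$ gives $|I|\le C2^{-n_0}+C|\eta|4^{-n_0}$, which proves the claim.

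Hence $\LA f\in C^\infty(\R^2)$ for every smooth $f$ supported in $D$. The boundary is a continuous graph. It is nowhere smooth, since a smooth arc of it would have a conormal other than $\pm d\vp$. So thin points cannot be allowed in Theorems \ref{thm:main} and \ref{thm:smooth}.

\subsection{Arbitrary closed sets of artifacts}\label{ex:any}
Every closed set $K\subset L$ equals $\Art$ for some $A$. Choose real numbers $\alpha_n$ such that the directions $\nu_n=\pm(-\alpha_nd\vp+dp)$ have exactly $K$ as their set of limit points in $L$. Choose disjoint compact intervals $U_n$, with midpoints $\vp_n$, that avoid $\vp_0$, tend to $\vp_0$, and satisfy $|\alpha_n||U_n|\to0$. Let $\beta_n\in C^\infty(\R;[0,1])$ be positive exactly in the interior of $U_n$. For small $\eps_n\to0$ put
\[
A_n=\{\vp\in U_n,\ 0\le p-p_0-\alpha_n(\vp-\vp_n)\le\eps_n\beta_n(\vp)\},\qquad A=\{z\}\cup\bigcup_nA_n .
\]
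Then
\[
|\widehat{\one_{A_n}}(\xi,\eta)|\le\eps_n\sup_{0\le s\le1}\Bigl|\int\beta_n\,e^{-i((\xi+\alpha_n\eta)\vp+s\eps_n\eta\beta_n)}\,d\vp\Bigr| .
\]
Consider $\zeta=(\xi,\eta)$ at angle at least $1/n$ from $\nu_n$. If $\eps_n$ is small enough, nonstationary phase shows that $\widehat{\one_{A_n}}$ decays rapidly there and is at most $2^{-n}(1+|\zeta|)^{-n}$ in modulus. Finitely many $A_n$ can be discarded without changing $A$ near $z$. Summing over the rest gives $\Art\subset K$. Conversely, $\nu_n$ lies in $\WF(\one_A)$ along the straight edge of $A_n$, and wavefront sets are closed. So $\Art=K$.

\subsection{Flat data}
Let $A=\{t\ge0,\ y\ge0\}$ near $z$, and let $Rf$ be smooth and flat at $z$. An angular partition of unity gives $\one_ARf=H(t)u_1+H(y)u_2$, where $u_1,u_2$ are smooth because $Rf$ is flat. So this corner produces at most two artifacts on $L$.

\subsection{An object that hides the streak}\label{ex:hide}
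We show that alternative C occurs with a nonsmooth boundary. Take $(\vp_0,p_0)=(0,0)$ and use the coordinates $t=\tan\vp$, $y=p/\cos\vp$. Then
\[
Rf=\sqrt{1+t^2}\;u_f,\qquad u_f(t,y)=\int f(y-tx_2,x_2)\,dx_2 .
\]
Let $A=\{y\ge h(t)\}$ near $z$, with $h(t)=|t|^5$, and let $Q=\one_{\{0<y<h(t)\}}$. By \cite{Du} there is a real Schwartz function $\gamma$ supported in $[1,\infty)$ such that $\hat\gamma-1$ is flat at $0$. Put
\[
v_\pm(t,y)=\int_0^{h(t)}t^{-2}\gamma\bigl(\pm(y-y')/t^2\bigr)\,dy',\qquad v=v_+-v_- .
\]
Near $z$ these functions are Lipschitz and $O(|t|^3)$. Also $v_+$ vanishes outside $A$, and $v_-$ vanishes on $A$.

We claim that $\Sigma(v_\pm-Q)$ and $\Sigma(eQ)$ are contained in $\{\pm dy\}$, for any smooth $e$ flat at $z$. After multiplication by a cutoff $\chi(t)$, the Fourier transforms have the form
\[
\int_0^1\!\!\int\chi(t)h(t)\,a\;e^{-i(\xi t+\eta sh(t))}\,dt\,ds,\qquad a=\hat\gamma(\pm t^2\eta)-1\quad\text{or}\quad a=e(t,sh(t)).
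\]
Let $|\eta|\le M|\xi|$, and choose $\chi$ so that $M|h'|\le1/2$ on its support. Split the integral smoothly at $|t|\approx|\xi|^{-2/3}$. In the inner part, $a$ is $O(|\xi|^{-k})$ for every $k$. In the outer part, each $t$-derivative costs at most $C/|t|$, so each integration by parts gains $|\xi|^{-1/3}$. This proves the claim. In particular $\Sigma(v)\subset\{\pm dy\}$.

It remains to realize $1+v$ as data, up to a flat error. Cut $v$ off near $z$, so that $\hat v$ decays rapidly for $|\xi|\ge|\eta|/2$. Define $f_1$ by letting its Fourier transform in $x_1$ be $(2\pi)^{-1}|\eta|\,\hat v(-\eta x_2,\eta)\one_{|x_2|\le1/2}$. Then $f_1\in L^2$ because $v\in H^{1/2}$, and $\hat u_{f_1}=\hat v\,\one_{|\xi|\le|\eta|/2}$. So $u_{f_1}-v$ is smooth. Restricting $f_1$ to $|x_1|\le1/2$ does not change $u_{f_1}$ near $z$. Next, for smooth $f_2$,
\[
\partial_t^a\partial_y^bu_{f_2}(0,0)=\int(-x_2)^a\,\partial_1^{a+b}f_2(0,x_2)\,dx_2 .
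\]
This involves only finitely many moments of each function $\partial_1^nf_2(0,\cdot)$. By Borel's theorem, some smooth $f_2$ supported in $[-\frac12,\frac12]^2$ gives $u_{f_2}$ any prescribed Taylor series.

Thus we can choose $f=f_1+f_2\in L^2(D)$ with $u_f=1+v+e$ near $z$, where $e$ is flat. The data are positive near $z$, and
\[
\one_Au_f=(1+e)H(y)+(v_+-Q)-eQ .
\]
So there is a gap. Since $\bd(A)$ is not smooth, Theorem \ref{thm:main} leaves only alternative C.

\section{Strength of the streaks}\label{sec:strength}

If $T\ne\hL$, then $\bd(A)$ is Lipschitz near $z$ (Lemma \ref{lem:lip}). The next theorem determines the strength of the streak for every such boundary.

\begin{theorem}\label{thm:sob}
Let $A=\{y\ge h(t)\}$ near $z$, in affine coordinates centered at $z$, with $h$ Lipschitz. Assume $S=\emptyset$ and $Rf(z)\neq0$. Let $x\in L\setminus T$ and $s\ge0$. Then $\LA f$ is in $H^s$ at $(x,\theta_0)$ if and only if $h'$ is in $H^s$ near $0$.
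\end{theorem}

In particular the strength is constant along $L\setminus T$. For $h=|t|^q$, with $q\ge1$ not an even integer, the condition is $s<q-\frac12$.

For a corner the condition is $s<\frac12$. The arXiv version of \cite[Theorem 5.2\,B]{BFJQ} gives $s<1$, and this value should be corrected. Indeed, the localized Fourier transform of a corner decays like $|\zeta|^{-2}$ away from two directions. This puts the data microlocally in $H^{\sigma}$ exactly for $\sigma<1$, and $R^*\Lambda$ loses half a derivative.

\section{Discussion}\label{sec:disc}

The proofs of the results in Section \ref{sec:main} use only that the data are real and locally square-integrable, together with the wavefront correspondence in Proposition \ref{prop:corr}. They therefore apply to other filters and weights for which that correspondence holds.

Some questions are not settled here. When the boundary is smooth and $f$ is singular on $L$, Theorem \ref{thm:main} lists the possibilities but does not say which objects produce the streak. Without a hypothesis on the data, we do not know whether a gap inside $T$ excludes artifacts outside $T$. We also do not determine the strength of the artifacts at points of $T$, or for objects singular on $L$.

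\appendix
\section{Proofs}

Write $u=Rf$, $G=\one_Au$ and $G'=u-G$. Coordinates $(t,y)$ are affine and centered at $z$, with dual variable $\zeta=(\xi,\eta)$. A norm without a subscript is the $L^2$ norm. $\Op(m)$ is the Fourier multiplier with symbol $m$.

\subsection{Building blocks}

\begin{lemma}\label{lem:lip}
Let $x\in\hL\setminus T$, and choose coordinates in which $x$ is the direction $\pm dt$. After possibly reversing $y$, we have $A=\{y\ge h(t)\}$ near $z$ with $h$ Lipschitz. The slopes of the lines with conormal in $T$ form a compact interval.
\end{lemma}

\begin{proof}
Near $z$ the chords of $\bd(A)$ have bounded slopes, so $\bd(A)$ is contained in the graph of a Lipschitz function $h$. In a small box, the parts above and below this graph are connected and miss $\bd(A)$. Since $z\in\bd(A)$ and $A$ is the closure of its interior, one part lies in $A$ and the other misses $A$. The chord slopes of $h$ over $(-r,r)$ form an interval, and $T$ corresponds to the intersection of the closures of these intervals.
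\end{proof}

\begin{lemma}\label{lem:T}
Let $z$ be admissible. Let $F\ge0$ be integrable on a neighborhood of $z$ in which $|\{F<\tau\}|\le C\tau^a$ for some $a>0$ and all $\tau>0$. Then $T\subset\Sigma(\one_AF)\cup\Sigma(F)$.
\end{lemma}

\begin{proof}
Let $x$ lie outside the right side, and take coordinates in which $x$ is $\pm dt$. There are a neighborhood $U$ of $z$ and $b_0>0$ such that neither $\one_AF$ nor $\one_{A^c}F$ has wavefront set over $U$ in a direction $\pm(dt+b\,dy)$ with $|b|\le b_0$. Fix an open arc of $\bd(A)$ in $U$ that contains $z$ and has no thin points. It suffices to show that each function $t+by$ is injective on this arc, for then $x\notin T$.

Suppose one of them is not. After renaming, $t$ has a local minimum $t'$ on the arc at a point $z'$. A small open half-disk at $z'$ in $\{t<t'\}$ then misses $\bd(A)$. So it is disjoint from $A'$, where $A'$ is $A$ or $A^c$. Let $\chi\ge0$ be a cutoff with small support that equals $1$ near $z'$. The function $t\mapsto\int\chi\one_{A'}F\,dy$ is smooth, because its Fourier transform is $\widehat{\chi\one_{A'}F}(\xi,0)$. It vanishes for $t<t'$, so it is flat at $t'$. Hence $\int_{A'\cap B(z',r)}F=O(r^k)$ for all $k$. Now
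\[
|A'\cap B(z',r)|\le C\tau^a+\tau^{-1}\int_{A'\cap B(z',r)}F .
\]
Taking $\tau$ to be a large power of $r$ shows that $z'$ is thin, a contradiction.
\end{proof}

\subsubsection*{Normal form}
Suppose there is a gap outside $T$. Take it to be $\pm dt$ and apply Lemma \ref{lem:lip}. After rescaling $y$, we may assume that $h$ has Lipschitz constant less than $1$, and that every direction in
\[
J=\{|\xi|\ge|\eta|\}
\]
is a gap. We label the other directions by the slope $w=-\xi/\eta\in(-1,1)$. Then $S$ and $T$ are compact subsets of $(-1,1)$. For $I\subset(-1,1)$, let $V(I)$ be the cone of covectors with slope in $I$.

Let $I'\subset(-1,1)$ be a compact interval disjoint from $S$. Restrict $h$ to a small interval about $0$, extend it affinely to $\R$ with slope in $T$, and put $E=\{y\ge h(t)\}$. Then multiply $u$ by a real cutoff with small support that equals $1$ near $0$. We arrive at the following situation.
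\begin{enumerate}[label=(N)]
\item The function $u\in L^2(\R^2)$ is real and compactly supported, $G=\one_Eu$ and $G'=\one_{E^c}u$. The transforms $\hat G$ and $\hat G'$ decay rapidly in $J$, and $\hat u$ decays rapidly in $V(I')$.
\end{enumerate}

\begin{definition}
Consider families of functions indexed by $\rho\in(0,\frac12)$; we suppress the index. A family $F$ is \emph{tame} if $\|F\|_{H^k}\le C_{k,\eps}\rho^{-\eps}$ for all $k$ and all $\eps>0$. It is \emph{regular in a cone $V$} if $F=F_1+F_2+F_3$, where $F_1$ is tame and, for all $\eps>0$,
\[
\|F_2\|\le C_\eps\rho^{1-\eps},\qquad \|F_3\|\le C_\eps\rho^{-\eps},\qquad \hat F_3=0\ \text{ in }V .
\]
\end{definition}

By Sobolev embedding, every $C^k$ norm of a tame family is $O(\rho^{-\eps})$.

\begin{lemma}\label{lem:mult}
If $F$ is regular in $V$ and $\tau$ is tame, then $\tau F$ is regular in every closed cone $V'$ with $V'\setminus0\subset\operatorname{int}V$.
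\end{lemma}

\begin{proof}
Only $\tau F_3$ needs attention. For $\zeta\in V'$ and $\zeta'\notin V$ we have $|\zeta-\zeta'|\ge c|\zeta|$. Young's inequality gives
\[
\|\Op(\one_{V'})(\tau F_3)\|_{H^k}\le C\|(1+|\zeta|)^k\hat\tau\|_{L^1}\|F_3\| ,
\]
so this part is tame. The rest of $\tau F_3$ has Fourier transform zero in $V'$.
\end{proof}

The next proposition is the main tool. It says that, in directions where $u$ is regular, $\one_Eu$ behaves like $\one_E$ times a smooth function.

\begin{proposition}\label{prop:key}
Assume \textup{(N)}, and let $I$ be a compact interval in the interior of $I'$. There is a real tame family $j$ such that $\one_E(u-j)$ is regular in $V(I)$ and $\one_Ej$ is regular in $\R^2\setminus V(I')$.
\end{proposition}

\begin{proof}
Let $[\sigma_1,\sigma_2]$ be the $\kappa$-neighborhood of $\operatorname{artanh}(I)$, with $\kappa>0$ so small that $[\sigma_1-\kappa,\sigma_2+\kappa]\subset\operatorname{artanh}(I')$. Define $N$ by $\rho=e^{-\kappa^2N}$, and put
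\[
m(\sigma)=\sqrt{N/\pi}\int_{\sigma_1}^{\sigma_2}e^{-N(\sigma-\tau)^2}\,d\tau .
\]
On $\R$ we have $0\le m\le1$, with $1-m\le\rho$ on $\operatorname{artanh}(I)$ and $m\le\rho$ outside $\operatorname{artanh}(I')$. The function $m$ is entire, and $|m|\le\rho^{-M}$ for $|\operatorname{Im}\sigma|\le\pi/2$, where $M=\pi^2/(4\kappa^2)$.

Let $\sigma(\zeta)=\frac12\bigl(\log(\eta-\xi)-\log(\eta+\xi)\bigr)$. In the tube where $\eta+\xi$ and $\eta-\xi$ both have negative imaginary part, $\sigma$ is holomorphic and $|\operatorname{Im}\sigma|<\pi/2$. So $m(\sigma(\zeta))$ is bounded and holomorphic there. By the Paley--Wiener theorem \cite[Section 7.4]{H}, its boundary value $m_+$ is the Fourier transform of a distribution supported in $\Gamma=\{y\ge|t|\}$. The opposite tube gives a multiplier $m_-$ whose kernel is supported in $-\Gamma$. Both are bounded by $\rho^{-M}$. Outside $J$, the real numbers $\eta\pm\xi$ have the same sign, so both multipliers equal $m(\operatorname{artanh}w)$. Thus
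\[
m_\pm=m_0+\one_Jm_\pm,\qquad m_0=\one_{J^c}\,m(\operatorname{artanh}w).
\]

Since $h$ has Lipschitz constant less than $1$, we have $E+\Gamma\subset E$ and $E^c-\Gamma\subset E^c$. Therefore $\Op(m_+)G=0$ on $E^c$, and $\Op(m_-)G'=0$ almost everywhere on $E$. Put $g=\Op(m_0)G=\Op(m_0)u-\Op(m_0)G'$. It follows that
\begin{equation}\label{eq:g}
g=\one_E(a+e)+\one_{E^c}b,
\end{equation}
where
\[
a=\Op(\one_{V(I')}m_0)u+\Op(\one_Jm_-)G',\qquad b=-\Op(\one_Jm_+)G,\qquad e=\Op(\one_{V(I')^c}m_0)u .
\]
We have $\|e\|\le C\rho$. By (N), $\|a\|_{H^s}+\|b\|_{H^s}\le C_s\rho^{-M}$ for every $s$. Since $\|g\|\le\|G\|$, equation \eqref{eq:g} also gives $\|a\|_{L^2(E)}+\|b\|_{L^2(E^c)}\le C$. Moreover $g$ and $e$ are real, because their symbols are real and even.

A Lipschitz epigraph has a real extension operator that is bounded on $H^s$ for all integers $s\ge0$ simultaneously \cite[Chapter VI, Theorem 5]{St}. Replace $a$ and $b$ by the extensions of $a|_E$ and $b|_{E^c}$. Then \eqref{eq:g} still holds, and
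\[
\|a\|_{H^k}\le\|a\|^{1-k/s}\|a\|_{H^s}^{k/s}\le C_s\rho^{-Mk/s}\qquad(s>k).
\]
So $a$ is tame, and likewise $b$. Put $j=a-b$. By \eqref{eq:g},
\[
\one_Ej=\Op(m_0)G-b-\one_Ee,\qquad \one_E(u-j)=\Op(1-m_0)G+b+\one_Ee .
\]
The assertions follow, since $0\le m_0\le1$, $m_0\le\rho$ outside $V(I')$, and $1-m_0\le\rho$ in $V(I)$.
\end{proof}

We also need a quantitative version of Lemma \ref{lem:T}. A chord of $h$ over $[t_1,t_1+\ell]$ is said to have \emph{length} $\ell$ and \emph{left endpoint} $z_1=(t_1,h(t_1))$.

\begin{lemma}\label{lem:chord}
Let $I\subset(-1,1)$ be a compact interval and let $\delta>0$. Let $F$ be a real family such that $\one_EF$ and $\one_{E^c}F$ are regular in $V(I)$. Consider a chord with left endpoint $z_1$, length $\ell\le1$ and slope $w$, where $[w-2\delta,w+2\delta]\subset I$. If, for some $\rho$, we have $F\ge0$ almost everywhere in $B(z_1,3\ell)$, then there is a disk $\Delta\subset B(z_1,3\ell)$ of radius $c\ell^2$ with
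\[
\int_\Delta F\le C_{k,\eps}\,\rho^{-\eps}(\ell^k+\rho)\qquad\text{for all }k\text{ and }\eps>0 .
\]
The constants do not depend on the chord or on $\rho$.
\end{lemma}

\begin{proof}
Let $l(t)$ be the affine function giving the chord. Assume $h\le l$ at the midpoint. (In the other case reflect $y$ and use $E^c$.) Put $q(t)=\delta(t-t_1)(t_1+\ell-t)/\ell$. On $[t_1,t_1+\ell]$, the function $h-l-q$ vanishes at both ends, has Lipschitz constant at most $3$, and has minimum at most $-\delta\ell/4$. So a minimum point $t'$ has distance at least $r=\delta\ell/12$ from both ends. Adding a constant to $l+q$ gives a quadratic $P$ with
\[
P(t')=h(t'),\qquad P\le h,\quad |P'-w|\le\delta,\quad |P''|\le1/r\qquad\text{for }|t-t'|\le r .
\]

Choose $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\beta=1$ on $[-\frac12,\frac12]$. Choose $\gamma\in C_c^\infty(-2,2)$ with $\gamma\ge0$ on $[0,2)$ and $\gamma=1$ on $[0,1]$. By adjusting $\gamma$ on $(-2,0)$, we arrange that its moments of order less than $k$ vanish, so $|\hat\gamma(s)|\le C|s|^k$. Put
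\[
\psi(t,y)=\beta\Bigl(\frac{t-t'}r\Bigr)\,\gamma\Bigl(\frac{y-P(t)}{r^2}\Bigr).
\]
Then $\psi$ is supported in $B(z_1,3\ell)$ and $\psi\ge0$ on $E$. Also $\psi=1$ on the disk $\Delta\subset E$ with center $(t',h(t')+r^2/4)$ and radius $r^2/8$. Hence $\int_\Delta F\le\int\one_EF\,\psi$.

Write $\one_EF=F_1+F_2+F_3$, and note that
\[
\hat\psi(\zeta)=r^2\hat\gamma(r^2\eta)\int\beta\Bigl(\frac{t-t'}r\Bigr)e^{-i(\xi t+\eta P(t))}\,dt .
\]
Thus $|\hat\psi|\le Cr^{2k}|\eta|^k$, and $F_1$ contributes at most $Cr^{2k}\|F_1\|_{H^{k+2}}$. The term $F_2$ contributes at most $C\rho^{1-\eps}$. Outside $V(I)$ we have $|\xi+\eta P'(t)|\ge c|\zeta|$ for $|t-t'|\le r$. Nonstationary phase at scale $r$ bounds the last integral by $Cr(1+r|\zeta|)^{-k-2}$. So $|\hat\psi|\le Cr^{k+3}(1+r|\zeta|)^{-2}$ outside $V(I)$, and $F_3$ contributes at most $Cr^{k+2}\|F_3\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
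Suppose some point of $L\setminus(S\cup T)$ is a gap, and pass to the normal form. All directions in $J$ are gaps. So it suffices to show that each $w_0\in(-1,1)\setminus(S\cup T)$ lies outside $\Sigma(G)$.

Choose $I'$ disjoint from $S\cup T$, with $w_0$ in its interior. Let $T_\delta$ be the closed $\delta$-neighborhood of $T$, with $\delta$ so small that $T_{4\delta}\subset(-1,1)\setminus I'$. In the normal form we may assume that all chords of $h$ have slope in $T_\delta$. Apply Proposition \ref{prop:key} with $w_0\in\operatorname{int}I$. By Lemma \ref{lem:mult}, $\one_Ej^2$ is regular in $V(T_{3\delta})$. So is $\one_{E^c}j^2=j^2-\one_Ej^2$.

Fix $k\ge1$, and put $n=8(k+1)$ and $\ell=\rho^{1/n}$. Let $z_1\in\bd(E)$. Lemma \ref{lem:chord}, with $F=j^2$ and exponent $n$, gives a disk $\Delta\subset B(z_1,3\ell)$ of radius $r=c\ell^2$ with $\|j\|_{L^2(\Delta)}\le C\rho^{1/2-\eps}$. The scaled interpolation inequality
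\[
\sup_\Delta|\partial_y^ij|\le C\bigl(r^{-i-1}\|j\|_{L^2(\Delta)}+r\|j\|_{C^{i+1}}\bigr)
\]
and the mean value theorem give, uniformly in $z_1$,
\[
|\partial_y^ij(z_1)|\le C\rho^{-\eps}(\rho^{1/4}+\ell)\le C\rho^{1/(2n)}\qquad(0\le i\le k).
\]

Let $\chi\in C_c^\infty$ equal $1$ on the support of $u$, so that $G=\chi\one_E(u-j)+\one_E\chi j$. Integrating by parts $k$ times in $y$ over $E$, and using the last estimate on the boundary terms, we get
\[
|\widehat{\one_E\chi j}(\zeta)|\le C\bigl(\rho^{1/(2n)}+\rho^{-\eps}|\eta|^{-k}\bigr)\qquad(|\eta|\ge1).
\]
By Lemma \ref{lem:mult}, $\chi\one_E(u-j)$ is regular in $V(I_0)$ for a fixed interval $I_0$ with $w_0$ in its interior. Hence, for large $\lambda$,
\[
\|\hat G\|_{L^2(V(I_0)\cap\{\lambda\le|\zeta|\le2\lambda\})}\le C\lambda\bigl(\rho^{1/(2n)}+\rho^{-\eps}\lambda^{-k}\bigr).
\]
The left side does not depend on $\rho$. Taking $\rho=\lambda^{-2nk}$ and $\eps=1/(2nk)$ bounds it by $C_k\lambda^{2-k}$. Since $k$ is arbitrary, $w_0\notin\Sigma(G)$. \qed

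\subsection{Proof of Theorem \ref{thm:main}}
The alternatives exclude each other, because $L\setminus S$ is infinite. Suppose there is a gap. By Lemma \ref{lem:T} with $F=u$, no gap lies in $T$. So $\bd(A)$ is Lipschitz near $z$, and Theorem \ref{thm:all} gives
\[
\Art=(T\cap L)\setminus S .
\]
If $T\subset S$, this is alternative C. Otherwise we must show that $\bd(A)$ is smooth near $z$, which gives alternative B.

Pass to the normal form and pick $w_0\in T\setminus S$. Choose $\delta>0$ so that $I'=[w_0-4\delta,w_0+4\delta]$ lies in $(-1,1)\setminus S$. Let $j$ be given by Proposition \ref{prop:key} with $I=[w_0-3\delta,w_0+3\delta]$. Since $u$ is regular in $V(I)$, so are both $\one_E(u-j)$ and $\one_{E^c}(u-j)$. Fix $r_1\le1/10$ with $u\ge c_0$ almost everywhere in $B(0,5r_1)$.

Call a chord over $[t_1,t_1+\ell]$ \emph{good} if $|t_1|\le r_1$ and its slope is within $\delta$ of $w_0$. In Steps 1 and 2 we take a good chord with $\ell\le\ell_0$ and set $\rho=\ell^{10}$. Here $\ell_0$ is small and does not depend on the chord.

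\smallskip
\emph{Step 1: $j\ge c_0/4$ on $B_1=B(z_1,\ell^{1/4})$.}
The oscillation of $j$ on $B_1$ is at most $C\rho^{-\eps}\ell^{1/4}\le c_0/4$. If $j<c_0/4$ at some point of $B_1$, then $u-j\ge c_0/2$ almost everywhere on $B_1\supset B(z_1,3\ell)$. Lemma \ref{lem:chord} with $k=10$ then gives $c\ell^4\le C\ell^{9}$, which is false for small $\ell$.

\smallskip
\emph{Step 2: $h$ is close to a smooth function on a much longer interval.}
Fix a real $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put
\[
X(t,y)=\int_y^\infty\phi(y')j(t,y')\,dy',\qquad \Phi(t)=X(t,h(t))=\int\phi\,\one_Ej\,dy .
\]
All derivatives of $X$ are $O(\rho^{-\eps})$. The family $\one_Ej$ is regular in $J$; write it as $F_1+F_2+F_3$. The contribution of $F_1$ to $\Phi$ is tame on $\R$. So is that of $F_3$, because its Fourier transform is
\[
\frac1{2\pi}\int_{|\eta|\ge|\xi|}\hat F_3(\xi,\eta)\hat\phi(-\eta)\,d\eta
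\]
and $\hat\phi$ decays rapidly. Taking real parts, we get $\Phi=\Phi_1+\Phi_2$ with $\Phi_1$ tame and $\|\Phi_2\|\le C\rho^{1-\eps}$. Both $\Phi$ and $\Phi_1$ have Lipschitz constant $O(\rho^{-\eps})$. Therefore
\[
\|\Phi_2\|_\infty\le C\|\Phi_2\|^{2/3}\operatorname{Lip}(\Phi_2)^{1/3}\le C\rho^{1/2}=C\ell^5 .
\]

By Step 1, $\partial_yX\le-c_0/4$ on $B_1$. So for $|t-t_1|\le\ell^{1/4}/4$, the equation $X(t,y)=\Phi_1(t)$ has exactly one solution $y=h_\ell(t)$ within $\ell^{1/4}/4$ of $h(t)$. The implicit function theorem and repeated differentiation give
\begin{equation}\label{eq:approx}
|h-h_\ell|\le C\ell^5,\qquad |h_\ell^{(k)}|\le C_{k,\eps}\,\ell^{-\eps}\qquad\text{for }|t-t_1|\le\ell^{1/4}/4 .
\end{equation}
It follows that every chord of $h$ of length at least $\ell^2$ over $\{|t-t_1|\le\ell^{1/2}\}$ has slope $h_\ell'(t_1)+O(\ell^3+\ell^{1/2-\eps})$. For small $\ell_0$ we conclude:
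\begin{enumerate}[label=($*$)]
\item If the chord over $[t_1,t_1+\ell]$ is good and $\ell\le\ell_0$, then every chord of length at least $\ell^2$ over $\{|t-t_1|\le\ell^{1/2}\}$ differs from it in slope by at most $\ell^{1/3}$.
\end{enumerate}

\smallskip
\emph{Step 3: all short chords near $0$ are good.}
Put $\ell_n=\ell_0^{2^n}$. Decrease $\ell_0$ so that $\ell_0\le\min(r_1,1/9)$ and $\sum_{n\ge0}\ell_n^{1/3}\le\delta/8$. Since $w_0\in T$, there is a chord with $|t_1|\le\ell_0$, length $\ell\le\ell_0$, and slope within $\delta/4$ of $w_0$. Say $\ell_{n+1}<\ell\le\ell_n$.

Keep the left endpoint fixed and apply $(*)$ to pass to the lengths $\ell_n,\ell_{n-1},\dots,\ell_0$ in turn. The slope changes by at most $\delta/4$ in total. Next use $(*)$ to pass to the chord over $[t,t+\ell_0]$, for any $|t|\le\ell_0$; this costs at most $\delta/8$. Then descend through the lengths $\ell_1,\ell_2,\dots$ to any prescribed length at most $\ell_0$; this costs at most $\delta/8$ more. At every stage the slope stays within $3\delta/4$ of $w_0$, so each use of $(*)$ is justified. Hence all chords with $|t_1|\le\ell_0$ and $\ell\le\ell_0$ are good.

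\smallskip
\emph{Step 4: $h$ is smooth.}
For fixed $\ell$, the functions $X$ and $\Phi_1$ do not depend on $t_1$. By uniqueness, the local solutions $h_\ell$ fit together, and \eqref{eq:approx} holds on all of $[-\ell_0,\ell_0]$. Let $d_n$ be the difference of the solutions for $\ell=2^{-n-1}$ and $\ell=2^{-n}$. Then $\|d_n\|_\infty\le C2^{-5n}$ and $\|d_n\|_{C^{2k}}\le C_k2^{n}$. Interpolation gives $\|d_n\|_{C^k}\le C_k2^{-2n}$. So the solutions converge to $h$ in every $C^k$ norm. \qed

\subsection{Proofs of Theorem \ref{thm:smooth} and Proposition \ref{prop:corner}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The function $u$ is smooth near $z$, and some directional derivative of it, of some order $m\ge0$, is nonzero at $z$. The one-dimensional sublevel set estimate and Fubini's theorem give $|\{u^2<\tau\}|\le C\tau^a$ near $z$, for some $a>0$. Lemma \ref{lem:T} with $F=u^2$ yields $T\subset\Sigma(\one_Au^2)\subset\Sigma(G)$. If $\bd(A)$ is smooth near $z$, then also $\Sigma(G)\subset\Sigma(\one_A)=T$. This proves the second assertion.

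For the first, suppose there is a gap. We show that $\bd(A)$ is smooth near $z$. The gaps form an open set disjoint from $T$. The lowest-order nonzero Taylor term of $u$ vanishes in only finitely many directions. So we can choose coordinates as in Lemma \ref{lem:lip} in which $\pm dt$ is a gap and $\partial_y^mu(0)\ne0$ for some $m$. Take a box $Q=(-a,a)\times(-b,b)$ on which $u$ is smooth, $\partial_y^mu\neq0$, $|h|<b/2$, and $\WF(G)$ does not contain $\pm dt$. Put
\[
\mathcal I=\Bigl\{v\in C^\infty(Q):\ t\mapsto\int_0^{h(t)}v\phi\,dy\ \text{ is smooth on $(-a,a)$ for all }\phi\in C^\infty(Q)\Bigr\}.
\]
Let $\chi\in C_c^\infty(-b,b)$ equal $1$ on $[-b/2,b/2]$. The function $t\mapsto\int\chi(y)\phi\,G\,dy$ is smooth by \cite[Theorem 8.2.12]{H}. It differs from $-\int_0^{h(t)}u\phi\,dy$ by a smooth function. So $u\in\mathcal I$.

Let $v\in\mathcal I$ and $\phi\in C^\infty(Q)$, and put $g(t)=(v\phi)(t,h(t))$. For $n=2,3$,
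\[
g(t)^n=(v\phi)^n(t,0)+\int_0^{h(t)}n(v\phi)^{n-1}\partial_y(v\phi)\,dy .
\]
This is smooth, because the integrand is $v$ times a smooth function. Joris's theorem \cite{Jo} states that a real function on an interval is smooth if its square and its cube are smooth. So $g$ is smooth, and therefore so is
\[
\int_0^{h(t)}(\partial_yv)\phi\,dy=g(t)-(v\phi)(t,0)-\int_0^{h(t)}v\,\partial_y\phi\,dy .
\]
Thus $\partial_yv\in\mathcal I$. By induction $\partial_y^mu\in\mathcal I$. Taking $\phi=1/\partial_y^mu$ shows that $h$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Choose coordinates in which $A'$, one of $A$ and $A^c$, lies in $\{t\ge0,\ y\ge0\}$ near $z$. Suppose there is a gap. Put $F=\chi\one_{A'}u\ge0$, where $\chi\ge0$ has small support and equals $1$ near $z$. There are nondegenerate compact intervals $Q_1,Q_2$ such that $\hat F=O(\lambda^{-k})$ on $\lambda Q_1\times\lambda Q_2$ for all $k$.

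The entire function $\hat F$ is bounded on the product of the closed lower half-planes. The harmonic measure of $\lambda Q_i$ at $-i\lambda$ is positive and independent of $\lambda$. The two-constants theorem, applied first in $\xi$ and then in $\eta$, gives $\hat F(-i\lambda,-i\lambda)=O(\lambda^{-k})$ for all $k$. But for large $\lambda$,
\[
\hat F(-i\lambda,-i\lambda)=\int Fe^{-\lambda(t+y)}\,dt\,dy\ge c\,|A'\cap B(0,1/\lambda)| .
\]
So $z$ is thin, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sob}}
All Sobolev spaces in this proof are local. We use Moser's estimate: composition on the left with a smooth function maps bounded sets of $H^s\cap L^\infty$ to bounded sets \cite[Chapter 13, Section 10]{Ta}.

We first check that the condition $h'\in H^s$ is the same in all affine coordinates in which the boundary is a Lipschitz graph. The new abscissa along the curve is a bi-Lipschitz function $\phi(t)$ that is linear in $t$ and $h(t)$. Let $\psi=\phi^{-1}$. Both $\psi'$ and the new slope have the form $F(h')\circ\psi$ with $F$ smooth on the closed convex hull of the range of $h'$. Suppose $\psi\in H^n$ for an integer $n\ge1$; this holds for $n=1$. By the chain rule, the embedding $H^1\subset L^\infty$, and interpolation, composition with $\psi$ is bounded on $H^\sigma$ for $0\le\sigma\le n$. So $\psi'\in H^{\min(s,n)}$. Induction on $n$ shows that $\psi'$ and the new slope are in $H^s$. The bounds are uniform over coordinate changes near the identity.

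By Lemma \ref{lem:lip} we may therefore assume that $x$ is the direction $\pm dt$. The function $u$ is smooth and nonzero near $z$. By Proposition \ref{prop:corr}, we must show that $\one_A$ is in $H^{s+1/2}$ at $(z,\pm dt)$ if and only if $h\in H^{s+1}$ near $0$.

For $|a|\le a_0$, with $a_0$ small, the boundary is a Lipschitz graph $y=h_a(\tau)$ in the coordinates $(\tau,y)=(t+ay,y)$. Let $\chi$ be a real cutoff with small support and $\chi(0)\ne0$. Put
\[
X_a(\tau,y)=\int_y^\infty\chi(\tau-ay',y')\,dy',\qquad \Phi_a(\tau)=X_a(\tau,h_a(\tau)).
\]
Then $\hat\Phi_a(\xi)=\widehat{\chi\one_A}(\xi,a\xi)$, and hence
\[
\int_{-a_0}^{a_0}\|\Phi_a\|_{H^{s+1}}^2\,da=c\int_{|\eta|\le a_0|\xi|}|\widehat{\chi\one_A}(\zeta)|^2\,\frac{(1+\xi^2)^{s+1}}{|\xi|}\,d\zeta .
\]
The region $|\xi|\le1$ contributes a finite amount. So the right side is finite for some $\chi$ and $a_0$ exactly when $\one_A$ is in $H^{s+1/2}$ at $(z,\pm dt)$.

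If $h\in H^{s+1}$ near $0$, then the $h_a$ are bounded in $H^{s+1}$ near $0$. So the $\Phi_a$ are bounded in $H^{s+1}$, and the integral is finite. Conversely, if the integral is finite, then $\Phi_a\in H^{s+1}$ for some $a$. Since $\partial_yX_a(0,0)=-\chi(0)\neq0$, near $0$ the function $h_a(\tau)$ is a smooth function of $(\tau,\Phi_a(\tau))$. Hence $h_a$, and therefore $h$, is in $H^{s+1}$ near $0$. \qed

\begin{thebibliography}{99}
\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, \emph{Corners always scatter}, Comm. Math. Phys. 331 (2014), 725--753.
\bibitem{BFJQ} L. Borg, J. Frikel, J. S. J{\o}rgensen and E. T. Quinto, \emph{Analyzing reconstruction artifacts from arbitrary incomplete X-ray CT data}, SIAM J. Imaging Sci. 11 (2018), 2786--2814. Numbering follows arXiv:1707.03055.
\bibitem{CV} F. Cakoni and M. S. Vogelius, \emph{Singularities almost always scatter: regularity results for non-scattering inhomogeneities}, arXiv:2104.05058.
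\bibitem{Du} A. J. Dur\'an, \emph{The Stieltjes moments problem for rapidly decreasing functions}, Proc. Amer. Math. Soc. 107 (1989), 731--741.
\bibitem{FQ} J. Frikel and E. T. Quinto, \emph{Characterization and reduction of artifacts in limited angle tomography}, Inverse Problems 29 (2013), 125007.
\bibitem{GG} L. Galeati and M. Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, arXiv:2004.00872.
\bibitem{HP} F. A. Harang and N. Perkowski, \emph{$C^\infty$ regularization of ODEs perturbed by noise}, arXiv:2003.05816.
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{Jo} H. Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. 39 (1982), 269--277.
\bibitem{Ka97} A. Katsevich, \emph{Local tomography for the limited-angle problem}, J. Math. Anal. Appl. 213 (1997), 160--182.
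\bibitem{Ka25} A. Katsevich, \emph{Analysis of beam hardening streaks in tomography}, arXiv:2505.03095.
\bibitem{Ng} L. V. Nguyen, \emph{How strong are streak artifacts in limited angle computed tomography?}, Inverse Problems 31 (2015), 055003.
\bibitem{PUW} B. Palacios, G. Uhlmann and Y. Wang, \emph{Quantitative analysis of metal artifacts in X-ray tomography}, arXiv:1712.01974.
\bibitem{Q} E. T. Quinto, \emph{Singularities of the X-ray transform and limited data tomography in $\R^2$ and $\R^3$}, SIAM J. Math. Anal. 24 (1993), 1215--1225.
\bibitem{SS} M. Salo and H. Shahgholian, \emph{Free boundary methods and non-scattering phenomena}, arXiv:2106.15154.
\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III}, 2nd ed., Springer, 2011.
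\bibitem{WZ} Y. Wang and Y. Zou, \emph{Streak artifacts from non-convex metal objects in X-ray tomography}, arXiv:2002.12210.
\end{thebibliography}

\end{document}
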